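\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\Z_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ol}{\overline}
\newcommand{\sg}{\sigma}
\newcommand{\Sg}{\Sigma}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rd}{rd}

\numberwithin{equation}{section}
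\allowdisplaybreaks

\begin{document}

\title[Universal zero patterns]{Universal zero patterns for random $p$-adic matrices and the Cohen--Lenstra distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pattern of fixed zero entries is called universal if the cokernel of a random matrix over $\zp$ converges to the Cohen--Lenstra distribution whenever the other entries are independent and $\eps$-balanced. We characterize the universal patterns: they are those for which the Haar-random matrix still converges after any fixed proportion of its entries is erased at random. For stairs of zeros with any number of steps and with corners $(\alpha_n^{(i)}, \beta_n^{(i)})$, we prove that universality holds if and only if $\sum_i p^{-(n-\alpha_n^{(i)}-\beta_n^{(i)})} \to 0$. This is the optimal form of a theorem of Kang, Lee and Yu, who treated a fixed number of steps. For each $\eps$ we also determine the minimal number of random entries of a pattern which works for all $\eps$-balanced variables. A special case is a conjecture of the same authors. We do not use the moment method, and we give a universal pattern to which it cannot apply.
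\end{abstract}
\maketitle

%-----------------------------------------
\section{Introduction} \label{Sec1}

Let $p$ be a prime. For odd $p$, Cohen and Lenstra \cite{CL84} predicted that the Sylow $p$-subgroup of the class group of a random imaginary quadratic field is isomorphic to a given finite abelian $p$-group $G$ with probability
\begin{equation} \label{eq:CL}
\frac{1}{|\Aut(G)|} \prod_{i=1}^{\infty} (1-p^{-i}).
\end{equation}
For random $n \times n$ matrices $M_n$ over $\zp$, we say that $\cok(M_n)$ \emph{converges to CL} if $\bP(\cok(M_n) \cong G)$ tends to \eqref{eq:CL} for every $G$. Friedman and Washington \cite{FW89} proved this for Haar-random matrices, and Wood showed that the law of the entries hardly matters. A random variable in $\zp$ or $\fp$ is \emph{$\eps$-balanced} if it lies in each residue class modulo $p$ with probability at most $1-\eps$. We always take $0 < \eps \le 1-1/p$.

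\begin{thm}[Wood \cite{Woo19}] \label{thm:Wood}
If the entries of $M_n$ are independent and $\eps$-balanced, then $\cok(M_n)$ converges to CL.
\end{thm}

Kang, Lee and Yu \cite{KLY24} asked what remains of this theorem when some entries are fixed to be zero. A \emph{pattern} is a set $\Sg_n$ of positions in the matrix. A random matrix is \emph{$\eps$-balanced on $\Sg_n$} if all its entries are independent and those in $\Sg_n$ are $\eps$-balanced. If in addition the entries outside $\Sg_n$ are zero, we call it an \emph{$\eps$-balanced matrix supported on $\Sg_n$}. The sequence $(\Sg_n)$ is \emph{$\eps$-universal} if $\cok(M_n)$ converges to CL for all $\eps$-balanced matrices $M_n$ supported on $\Sg_n$, and \emph{universal} if it is $\eps$-universal for every $\eps$.

Write $[n] = \{1, \ldots, n\}$. Given positive integers $\alpha_n^{(1)} > \cdots > \alpha_n^{(k)}$ and $\beta_n^{(1)} < \cdots < \beta_n^{(k)}$, the \emph{$k$-step stair pattern} with corners $(\alpha_n^{(i)}, \beta_n^{(i)})$ is the complement of $\bigcup_{i=1}^k [\alpha_n^{(i)}] \times [\beta_n^{(i)}]$.

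\begin{thm}[Kang--Lee--Yu {\cite[Theorem 1.7]{KLY24}}] \label{thm:KLY}
Let $k$ be fixed. A sequence of $k$-step stair patterns is universal if $n - \alpha_n^{(i)} - \beta_n^{(i)} \to \infty$ for each $1 \le i \le k$.
\end{thm}

They also showed that convergence for Haar-random entries does not imply universality \cite[Theorem 6.1]{KLY24}, and that it forces $|\Sg_n|/n - \log_p n \to \infty$ \cite[Theorem 4.1]{KLY24}. They conjectured that this lower bound is attained \cite[Conjecture 1.4]{KLY24}.

Other work has dealt with particular families of patterns. For Haar-random entries, M\'esz\'aros \cite{Mes24} found the exact threshold for band matrices, and Jang, Kaplan, Lee and Yu \cite{JKLY26} found the exact condition for stairs with any number of steps. For $\eps$-balanced entries, Rajagopal \cite{Raj26} proved universality for patterns containing a band of width $(\log n)^{1+\delta}$, and for patterns missing at most $\alpha n$ positions in each column and $\beta n$ in each row, where $\alpha + \beta < 1$. His first result covers stairs with any number of steps if every $n - \alpha_n^{(i)} - \beta_n^{(i)}$ is at least $(\log n)^{1+\delta}$. It also gives universal patterns with $n (\log n)^{1+\delta}$ positions. For matrices with no fixed zeros in which $\eps$ tends to $0$, see \cite{NW22, JLY26, LP26}.

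\subsection{Main results} \label{Sub11}

We state the results here for square matrices. In the body of the paper, the four theorems below are proved for $n \times (n+u)$ matrices with any fixed $u \ge 0$. The first is the optimal form of Theorem \ref{thm:KLY}.

\begin{thm}[Theorem \ref{thm:stairs}] \label{thm:stairs-int}
Let $\Sg_n$ be a $k_n$-step stair pattern, with no restriction on $k_n$. Then $(\Sg_n)$ is universal if and only if
$$
\lim_{n \to \infty} \sum_{i=1}^{k_n} p^{-(n - \alpha_n^{(i)} - \beta_n^{(i)})} = 0.
$$
\end{thm}

This is the condition found in \cite[Theorem 2.3]{JKLY26} for Haar-random entries, so for stairs the threshold does not depend on $\eps$. For example, suppose that the zeros are the positions $(i,j)$ with $i - j \ge t_n$. Then $t_n - \log_p n \to \infty$ suffices, however small $\eps$ is.

Theorem \ref{thm:stairs-int} rests on a characterization of universality for arbitrary patterns. For $0 < q \le 1$, let $X_n^{(q)}$ be the random matrix with independent entries in which each entry in $\Sg_n$ is Haar-random with probability $q$ and zero otherwise, and all other entries are zero. Thus $X_n := X_n^{(1)}$ is the Haar-random matrix supported on $\Sg_n$.

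\begin{thm}[Theorem \ref{thm:char}] \label{thm:char-int}
For any sequence of patterns $(\Sg_n)$, the following are equivalent.
\begin{enumerate}
\item $(\Sg_n)$ is universal.
\item For every $\eps$, $\cok(M_n)$ converges to CL whenever $M_n$ is $\eps$-balanced on $\Sg_n$.
\item For every $0 < q \le 1$, $\cok(X_n^{(q)})$ converges to CL.
\item For every $0 < q \le 1$, the probability that $X_n^{(q)}$ is invertible modulo $p$ tends to $\prod_{i \ge 1} (1-p^{-i})$.
\end{enumerate}
\end{thm}

In (2) the entries outside $\Sg_n$ have arbitrary laws, so enlarging a universal pattern keeps it universal. Theorem \ref{thm:fixed} gives a corresponding characterization for a single value of $\eps$.

Next we give a sufficient condition which can be read off from any pattern. A \emph{zero block} of $\Sg_n$ is a product $I \times J$ of nonempty sets which is disjoint from $\Sg_n$.

\begin{thm}[Theorem \ref{thm:blocks}] \label{thm:blocks-int}
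If $\sum (1-\eps)^{n - |I| - |J|} \to 0$, where the sum is over the maximal zero blocks $I \times J$ of $\Sg_n$, then $(\Sg_n)$ is $\eps$-universal.
\end{thm}

A $k$-step stair pattern has exactly $k$ maximal zero blocks, so this also contains Theorem \ref{thm:KLY}. For general patterns the base $1-\eps$ cannot be lowered (Remark \ref{rmk:sharp}). The same method determines how sparse an $\eps$-universal pattern can be.

\begin{thm}[Theorem \ref{thm:number}] \label{thm:number-int}
Let $0 \le a_n \le n^2$ be integers. There is an $\eps$-universal sequence with $|\Sg_n| = a_n$ for all $n$ if and only if
$$
\lim_{n \to \infty} \left( \frac{a_n}{n} - \log_{1/(1-\eps)} n \right) = \infty.
$$
\end{thm}

The case $\eps = 1 - 1/p$ proves \cite[Conjecture 1.4]{KLY24}. The general case closes the gap between $n \log_p n$ and $n (\log n)^{1+\delta}$ left in \cite[Section 1.1]{Raj26}.

The convergence theorems of \cite{KLY24, Mes24, JKLY26, Raj26} quoted above are proved by computing the moments $\bE(\# \Sur(\cok(M_n), G))$. This cannot give Theorem \ref{thm:char-int}, since there is a universal sequence for which the $\Z/p\Z$-moment of $\cok(X_n)$ tends to infinity (Theorem \ref{thm:example}). Instead we expose all but a bounded number of columns, and reduce convergence to two lower bounds for ranks of submatrices over $\fp$. Such one-sided bounds can be transferred from one matrix to another by a Fourier inequality. Column exposure was applied to cokernels by Maples \cite{Map13} and Nguyen and Wood \cite{NW22}, and related replacement arguments appear in the work of Lvov \cite{Lvo26} and Shen \cite{She26}. The comparison of a random vector with a lazier one comes from the study of singular Bernoulli matrices \cite{KKS95, TV06}.

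\subsection{Future work} \label{Sub12}

Condition (4) of Theorem \ref{thm:char-int} concerns one explicit family of matrices over $\fp$, but it is not purely combinatorial. We do not know a combinatorial equivalent for all patterns, nor whether universality for one prime implies universality for all larger primes. Our arguments need independent columns, so they do not address the symmetric analogues proposed in \cite[Section 1.2]{KLY24}.

\subsection{Outline of the paper} \label{Sub13}

Section \ref{Sec2} fixes notation and proves the rank comparison. Section \ref{Sec3} reduces convergence to CL to rank estimates. We prove Theorem \ref{thm:char-int} in Section \ref{Sec4}, Theorems \ref{thm:blocks-int} and \ref{thm:number-int} in Section \ref{Sec5}, and Theorem \ref{thm:stairs-int} in Section \ref{Sec6}. The example with a divergent moment is in Section \ref{Sec7}.

%-----------------------------------------
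\section{Preliminaries} \label{Sec2}

\subsection{Notation and terminology} \label{Sub21}

We fix a prime $p$ and an integer $u \ge 0$, and write $m = n+u$.

\begin{itemize}
\item Let $c_r = \prod_{i=1}^{r} (1-p^{-i})$ for $0 \le r \le \infty$. For $a \le b$, a uniform $a \times b$ matrix over $\fp$ has rank $a$ with probability $c_b / c_{b-a}$.

\item From now on $\Sg_n \subseteq [n] \times [m]$, and matrices indexed by $n$ have size $n \times m$. We say that $\cok(M_n)$ \emph{converges to CL} if for every finite abelian $p$-group $G$,
$$
\lim_{n \to \infty} \bP(\cok(M_n) \cong G) = \mu(G) := \frac{c_\infty}{c_u |G|^u |\Aut(G)|}.
$$
The other definitions of Section \ref{Sec1} are unchanged. We use the known facts that $\mu$ is a probability distribution, and that the cokernel of a Haar-random $n \times m$ matrix converges to CL \cite{CL84, FW89, Woo19}.

\item Let $\sg_{n,j} = \{ i : (i,j) \in \Sg_n \}$. For a set $\sg$ of indices, $V_\sg$ is the span over $\fp$ of the standard basis vectors $v_i$ with $i \in \sg$.

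\item The $j$-th column of a matrix $A$ is $A_j$. The matrix obtained by deleting the rows in $S$ and the columns in $T$ is $A \langle S, T \rangle$. The reduction of $M$ modulo $p$ is $\ol{M}$. Note that $\cok(M_n) = 0$ if and only if $\rank \ol{M}_n = n$.

\item For a random variable $\xi$ in $\zp$ or in a nonzero finite quotient of $\zp$, let $\eps(\xi) = 1 - \max_r \bP(\xi \equiv r \bmod p)$. For a random matrix $A$, let $\omega(A) = \min_j \sum_i \eps(A_{i,j})$.

\item Let $\zeta = \exp(2 \pi \sqrt{-1}/p)$. For a random variable $\xi$ in $\fp$ and $x \in \fp$, let $\widehat{\xi}(x) = \bE(\zeta^{x \xi})$.
\end{itemize}

\subsection{Fourier coefficients and ranks} \label{Sub22}

The first lemma is standard; see \cite{Woo19}.

\begin{lem} \label{lem:fourier}
Let $a > 1$ be a power of $p$, let $\xi$ be a random variable in $\Z/a\Z$, and let $\chi$ be a nontrivial character of $\Z/a\Z$. Then $|\bE \chi(\xi)| \le \exp(-\eps(\xi)/a^2)$.
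\end{lem}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$. With probability at least $\eps(\xi)$ we have $\xi \not\equiv \xi' \pmod p$, and then $\chi(\xi - \xi')$ is an $a$-th root of unity different from $1$. Since $1 - \cos(2\pi/a) \ge 8/a^2$, we get $|\bE \chi(\xi)|^2 = \bE \operatorname{Re} \chi(\xi - \xi') \le 1 - 8 \eps(\xi)/a^2$.
\end{proof}

\begin{defn}
Let $A$ and $B$ be random matrices (or vectors) over $\fp$ of the same size, each with independent entries. We say that $B$ \emph{majorizes} $A$ if $\widehat{B}_{i,j}(x)$ is real and $|\widehat{A}_{i,j}(x)| \le \widehat{B}_{i,j}(x)$ for all $i$, $j$ and $x$.
\end{defn}

An entry which is fixed to be zero majorizes every entry. A uniform entry is majorized by every entry with nonnegative Fourier coefficients. So the next lemma extends the monotonicity in the support proved for Haar-random matrices in \cite[Section 4]{JKLY26}.

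\begin{lem} \label{lem:major}
Let $A$ and $B$ be random matrices over $\fp$ of the same size, each with independent entries. Suppose that each column of $B$ either majorizes the corresponding column of $A$ or has the same law. Then $\bP(\rank A \ge r) \ge \bP(\rank B \ge r)$ for every $r$. The same holds with rows in place of columns.
\end{lem}

\begin{proof}
If $B_j$ majorizes $A_j$, then for every subspace $U$,
$$
\bP(A_j \in U) = \frac{1}{|U^\perp|} \sum_{x \in U^\perp} \prod_i \widehat{A}_{i,j}(x_i) \le \frac{1}{|U^\perp|} \sum_{x \in U^\perp} \prod_i \widehat{B}_{i,j}(x_i) = \bP(B_j \in U).
$$
Thus $\bP(A_j \in U) \le \bP(B_j \in U)$ for all $j$ and $U$. Take $A$ and $B$ independent, and replace the columns of $B$ by those of $A$ one at a time. At the $j$-th step, condition on the span $U$ of the other columns. The rank is $\dim U$ if the $j$-th column lies in $U$, and $\dim U + 1$ otherwise. Hence no step decreases the probability that the rank is at least $r$. For rows, take transposes.
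\end{proof}

%-----------------------------------------
\section{Rank stability} \label{Sec3}

For a random $n \times m$ matrix $A$ over $\fp$, define
\begin{align*}
\cd(A; t) & := \max_{|T| = t} \bP(\text{the columns of } A \langle \varnothing, T \rangle \text{ are linearly dependent}), \\
\rd(A; s, t) & := \max_{|S| = s, \, |T| = t} \bP(\text{the rows of } A \langle S, T \rangle \text{ are linearly dependent}).
\end{align*}

\begin{defn}
A sequence $(A_n)$ of random matrices over $\fp$ is \emph{rank-stable} if
$$
\lim_{t \to \infty} \limsup_{n \to \infty} \cd(A_n; t) = 0 \quad \text{and} \quad \lim_{s \to \infty} \limsup_{n \to \infty} \rd(A_n; s, t) = 0 \text{ for every fixed } t.
$$
\end{defn}

\begin{prop} \label{prop:stable}
Let $M_n$ be a random matrix over $\zp$ with independent entries. If $(\ol{M}_n)$ is rank-stable and $\omega(M_n) \to \infty$, then $\cok(M_n)$ converges to CL.
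\end{prop}

\begin{proof}
Write $M = M_n$. Fix a finite abelian $p$-group $G$, and let $a = p|G|$ and $R = \Z/a\Z$. A finitely generated $\zp$-module $Y$ is isomorphic to $G$ if and only if $Y \otimes R \cong G$. Fix integers $t > u$ and $h \ge 1$, and let $T = [t]$. Put
$$
K = \{ x \in \fp^n : x \cdot \ol{M}_l = 0 \text{ for all } l \notin T \}.
$$

\smallskip
\noindent \textbf{Step 1: nonzero vectors of $K$ have large weight.} For $j \in T$, let $E_j$ be the event that some nonzero $x \in K$ satisfies $\sum_{i : x_i \ne 0} \eps(M_{i,j}) \le h$. We claim that $\bP(E_j) \to 0$ as $n \to \infty$.

Let $\bS \subseteq [n]$ be a random set, independent of $M$, which contains each $i$ independently with probability $\eps(M_{i,j})/(2h)$. If $x$ is a vector as in $E_j$, then by the union bound $\bS$ misses the support of $x$ with probability at least $1/2$. In that case the rows of $\ol{M} \langle S, T \rangle$ are dependent for every $S \subseteq \bS$. Therefore, for every $s$,
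$$
\tfrac{1}{2} \bP(E_j) \le \bP(|\bS| < s) + \rd(\ol{M}; s, t).
$$
The mean of $|\bS|$ is at least $\omega(M)/(2h)$, and its variance is at most its mean. So $\bP(|\bS| < s) \to 0$. Letting $n \to \infty$ and then $s \to \infty$ proves the claim.

\smallskip
\noindent \textbf{Step 2: the columns in $T$ equidistribute.} Condition on the columns outside $T$. Assume that they are linearly independent modulo $p$ and that no $E_j$ occurs; these conditions involve only the columns outside $T$. Then
$$
Q := R^n / \langle M_l : l \notin T \rangle \cong R^{t-u},
$$
and $\cok(M) \otimes R$ is the quotient of $Q$ by the images of the $t$ independent columns $M_j$, $j \in T$.

Let $\chi$ be a nontrivial character of $Q$. Some power of $\chi$ has order $p$, and so has the form $v \mapsto \zeta^{x \cdot v}$ with $0 \ne x \in K$. If $x_i \ne 0$, then $r \mapsto \chi(r v_i)$ is a nontrivial character of $R$. By Lemma \ref{lem:fourier}, for $j \in T$ we have
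$$
|\bE \chi(M_j)| \le \prod_{i : x_i \ne 0} \exp(-\eps(M_{i,j})/a^2) \le e^{-h/a^2}.
$$
By Fourier inversion, the law of the image of $M_j$ in $Q$ is within total variation distance $a^t e^{-h/a^2}$ of the uniform law.

Let $H$ be a Haar-random $(t-u) \times t$ matrix over $\zp$. The quotient of $Q$ by $t$ independent uniform elements is distributed as $\cok(H) \otimes R$. Together with Step 1, this gives
$$
\limsup_{n \to \infty} \left| \bP(\cok(M_n) \cong G) - \bP(\cok(H) \cong G) \right| \le \limsup_{n \to \infty} \cd(\ol{M}_n; t) + t a^t e^{-h/a^2}.
$$
Let $h \to \infty$ and then $t \to \infty$. Since $\bP(\cok(H) \cong G) \to \mu(G)$ as $t \to \infty$, the proposition follows.
\end{proof}

%-----------------------------------------
\section{The universality theorem for an arbitrary pattern} \label{Sec4}

\subsection{A comparison theorem} \label{Sub41}

For a random $n \times m$ matrix $A$ over $\fp$, let $A^{S,T}$ be the matrix obtained by replacing every entry which lies in a row of $S$ or a column of $T$ by a new independent uniform entry. We first show that a lower bound for the probability of full rank controls $\cd$ and $\rd$.

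\begin{lem} \label{lem:surj}
Suppose that $\bP(\rank A^{S,T} = n) \ge (1-\delta) c_\infty / c_u$ for all $S \subseteq [n]$ and $T \subseteq [m]$. Then
\begin{align}
\cd(A; t) & \le p^u \left( 1 - (1-\delta) c_\infty / c_t \right) && (u \le t \le m), \label{eq:cd} \\
\rd(A; s, t) & \le p^t \left( 1 - (1-\delta) c_\infty / c_{s+u} \right) && (0 \le s \le n, \ 0 \le t \le m). \label{eq:rd}
\end{align}
In particular, if matrices $A = A_n$ satisfy the hypothesis with $\delta = \delta_n \to 0$, then they form a rank-stable sequence, and $\max_j \bP((A_n)_j = 0) \to 0$.
\end{lem}

\begin{proof}
Let $|T| = t \ge u$, and let $\eta$ be the probability that the columns of $A \langle \varnothing, T \rangle$ are dependent. If these columns are independent, their span has codimension $t-u$, and $t$ uniform columns span the quotient with probability $c_t/c_u$. Otherwise the codimension is larger, and this probability is at most $(1-p^{-u}) c_t/c_u$. (It is zero if $u = 0$.) Hence $(1-\delta) c_\infty \le c_t (1 - p^{-u} \eta)$, which gives \eqref{eq:cd}.

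Now let $|S| = s$ and $|T| = t$, and let $\eta$ be the probability that the rows of $A \langle S, T \rangle$ are dependent. A given nontrivial relation among these rows also holds in the $t$ uniform columns with probability $p^{-t}$. So the rows of $A^{S,T}$ outside $S$ are independent with probability at most $1 - p^{-t} \eta$. If they are, their span has codimension $s+u$ in $\fp^m$, and the $s$ uniform rows are independent modulo this span with probability $c_{s+u}/c_u$. Hence $(1-\delta) c_\infty \le c_{s+u} (1 - p^{-t} \eta)$, which gives \eqref{eq:rd}.

Rank stability follows from \eqref{eq:cd} and \eqref{eq:rd}. The last assertion is \eqref{eq:cd} with $t = m-1$.
\end{proof}

The next theorem makes no balancedness assumption.

\begin{thm} \label{thm:comparison}
Let $M_n$ be a random matrix over $\zp$ with independent entries, and let $B_n$ majorize $\ol{M}_n$. If $\bP(\rank B_n = n) \to c_\infty / c_u$, then $\cok(M_n)$ converges to CL.
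\end{thm}

\begin{proof}
Write $A = \ol{M}_n$ and $B = B_n$. The Fourier coefficients of the entries of $B$ are nonnegative, so $B$ majorizes every $B^{S,T}$. By Lemmas \ref{lem:major} and \ref{lem:surj}, the sequence $(B_n)$ is rank-stable and $\max_j \bP(B_j = 0) \to 0$. Since $B \langle S,T \rangle$ majorizes $A \langle S,T \rangle$, Lemma \ref{lem:major} shows that $(\ol{M}_n)$ is rank-stable.

By Fourier inversion and the inequality $1-y \ge e^{-py}$ for $0 \le y \le 1-1/p$, we have
$$
\bP(B_{i,j} = 0) = \frac{1}{p} \sum_{x \in \fp} \widehat{B}_{i,j}(x) \ge \frac{1}{p} \sum_{x \in \fp} |\widehat{A}_{i,j}(x)| \ge 1 - \eps(A_{i,j}) \ge e^{-p \eps(A_{i,j})}.
$$
Thus $e^{-p \omega(M_n)} \le \max_j \bP(B_j = 0) \to 0$, and Proposition \ref{prop:stable} applies.
\end{proof}

\subsection{Universal patterns} \label{Sub42}

\begin{thm} \label{thm:char}
For any sequence of patterns $\Sg_n \subseteq [n] \times [m]$, the following are equivalent.
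\begin{enumerate}
\item $(\Sg_n)$ is universal.
\item For every $\eps$, $\cok(M_n)$ converges to CL whenever $M_n$ is $\eps$-balanced on $\Sg_n$.
\item For every $0 < q \le 1$, $\cok(X_n^{(q)})$ converges to CL.
\item For every $0 < q \le 1$, $\bP(\cok(X_n^{(q)}) = 0) \to c_\infty / c_u$.
\end{enumerate}
\end{thm}

\begin{proof}
The entries of $X_n^{(q)}$ in $\Sg_n$ are $q(1-1/p)$-balanced, so (2) $\Rightarrow$ (1) $\Rightarrow$ (3) $\Rightarrow$ (4). Assume (4), and let $M_n$ be $\eps$-balanced on $\Sg_n$. Put $q = 1 - e^{-\eps/p^2}$, and let $B_n$ be the reduction of $X_n^{(q)}$ modulo $p$. At each $x \ne 0$, the Fourier coefficient of an entry of $B_n$ is $1-q$ in $\Sg_n$ and $1$ outside $\Sg_n$. By Lemma \ref{lem:fourier}, $B_n$ majorizes $\ol{M}_n$. Now Theorem \ref{thm:comparison} gives (2).
\end{proof}

For a single value of $\eps$, the least favorable choice of entries decides universality.

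\begin{thm} \label{thm:fixed}
Let $\mathcal{M}_n$ be the class of $\eps$-balanced matrices supported on $\Sg_n$. Then $(\Sg_n)$ is $\eps$-universal if and only if
\begin{equation} \label{eq:inf}
\liminf_{n \to \infty} \inf_{M \in \mathcal{M}_n} \bP(\rank \ol{M} = n) \ge c_\infty / c_u.
\end{equation}
\end{thm}

\begin{proof}
For necessity, apply $\eps$-universality to matrices which come within $1/n$ of the infimum. Conversely, suppose that the infimum is at least $(1-\delta_n) c_\infty / c_u$ with $\delta_n \to 0$. Let $M_n \in \mathcal{M}_n$ and $A = \ol{M}_n$. Given $S$ and $T$, let $A'$ be obtained from $A^{S,T}$ by setting the entries outside $\Sg_n$ to zero. Then $A'$ is distributed as the reduction of a member of $\mathcal{M}_n$, and each of its entries in a row of $S$ or a column of $T$ is uniform or fixed to be zero. We pass from $A'$ to $A^{S,T}$ by first making the columns in $T$ uniform and then making the rows in $S$ uniform. Lemma \ref{lem:major} applies to both steps, so
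$$
\bP(\rank A^{S,T} = n) \ge \bP(\rank A' = n) \ge (1-\delta_n) c_\infty / c_u.
$$
By Lemma \ref{lem:surj}, $(\ol{M}_n)$ is rank-stable. The last assertion of that lemma, for the choice $M_n = X_n$, gives $\min_j |\sg_{n,j}| \to \infty$. Hence $\omega(M_n) \to \infty$ for every choice of $M_n$, and Proposition \ref{prop:stable} applies.
\end{proof}

\begin{rmk}
In two cases the infimum in \eqref{eq:inf} is attained by an explicit matrix. If $p = 2$, then $|\widehat{\xi}(1)| = 1 - 2\eps(\xi)$, so by Lemma \ref{lem:major} it is attained when each entry in $\Sg_n$ is odd with probability $\eps$. If $\eps = 1-1/p$, then every $\ol{M}$ has the law of $\ol{X}_n$. This endpoint case of Theorem \ref{thm:fixed} contains \cite[Conjecture 1.6]{JKLY26}.
\end{rmk}

%-----------------------------------------
\section{Zero blocks and the minimal number of random entries} \label{Sec5}

Throughout this section, $\theta = 1-\eps$.

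\subsection{An inequality for the rank} \label{Sub51}

We need the following form of Odlyzko's lemma \cite{Odl88}.

\begin{lem} \label{lem:Odl}
Let $Y$ be a random vector over $\fp$ with independent entries, and suppose that the entries indexed by $\sg$ are $\eps$-balanced. Let $U$ be a subspace and $d = \dim(U + V_\sg) - \dim U$. Then $\bP(Y \in U) \le \theta^d$.
\end{lem}

\begin{proof}
Choose $d$ indices $i \in \sg$ such that the vectors $v_i$ are independent modulo $U$. Given the other entries of $Y$, at most one choice of these $d$ entries puts $Y$ in $U$.
\end{proof}

Given a pattern $\Sg$, write $N(I,J) = |\Sg \cap (I \times J)|$. Let $\bI$ be a random set of rows and $\bJ$ a random set of columns, where every row and every column is included independently with probability $\eps$.

\begin{prop} \label{prop:rank}
If a random matrix $A$ over $\fp$, of any size, is $\eps$-balanced on $\Sg$, then
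$$
\bE(\theta^{\rank A}) \le \bP(N(\bI, \bJ) = 0).
$$
Equality holds if $\eps = 1-1/p$ and $A$ is supported on $\Sg$.
\end{prop}

The case of equality is the formula for the $\Z/p\Z$-moment which underlies \cite[Section 5]{KLY24}; for $p = 2$ see also \cite{GS12}.

\begin{proof}
Let $A$ have $b$ columns, let $\sg_j = \{ i : (i,j) \in \Sg \}$, and take $\bJ$ independent of $A$. For $0 \le l \le b$, put
$$
U_l = \sum_{j \in \bJ, \, j \le l} V_{\sg_j} + \langle A_j : j > l \rangle.
$$
Fix $l \ge 1$. Condition on $\bJ \cap [l-1]$ and on the columns $A_j$ with $j > l$. Let $U$ be the subspace which these contribute to both $U_{l-1}$ and $U_l$, and let $d = \dim(U + V_{\sg_l}) - \dim U$. By Lemma \ref{lem:Odl}, the conditional expectations satisfy
$$
\bE(\theta^{\dim U_{l-1}}) = \theta^{\dim U} \left( \theta + \eps \, \bP(A_l \in U) \right) \le \theta^{\dim U} (\theta + \eps \theta^d) = \bE(\theta^{\dim U_l}).
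$$
Hence $\bE(\theta^{\rank A}) = \bE(\theta^{\dim U_0}) \le \bE(\theta^{\dim U_b})$. Since $\dim U_b = |\bigcup_{j \in \bJ} \sg_j|$, the right side is the probability that $\bI$ misses $\bigcup_{j \in \bJ} \sg_j$. If $\theta = 1/p$ and $A_l$ is uniform on $V_{\sg_l}$, then $\bP(A_l \in U) = \theta^d$, so every step is an equality.
\end{proof}

\subsection{A sufficient condition} \label{Sub52}

For the pattern $\Sg_n$ and $0 \le \rho < 1$, define
$$
W_n(\eps, \rho) := \theta^{-n} \, \bE \left( \rho^{N(\bI, \bJ)} \mathbf{1}_{\bI \ne \varnothing, \, \bJ \ne \varnothing} \right),
$$
where $0^0 = 1$. Thus $\theta^n W_n(\eps, 0)$ is the probability that $\bI \times \bJ$ is a zero block.

\begin{prop} \label{prop:W}
Suppose that $W_n(\eps, \rho) \to 0$. Let $M_n$ be obtained from a matrix which is $\eps$-balanced on $\Sg_n$ by replacing each entry by zero, independently, with probability $\rho$. Then $\cok(M_n)$ converges to CL.
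\end{prop}

\begin{proof}
Write $W_n = W_n(\eps, \rho)$. Let $|S| = s$, $|T| = t$ and $A = \ol{M}_n \langle S, T \rangle$. We condition on the set of replaced positions, apply Proposition \ref{prop:rank}, and average. This gives $\bE(\theta^{\rank A}) \le \bE(\rho^{N(\bI \setminus S, \bJ \setminus T)})$. The pair $(\bI \setminus S, \bJ \setminus T)$ is distributed as $(\bI, \bJ)$ conditioned on an event of probability $\theta^{s+t}$. Separating the cases in which one of its two sets is empty, we obtain
$$
\bE(\theta^{\rank A}) \le \theta^{n-s} + \theta^{m-t} + \theta^{n-s-t} W_n.
$$
If $r$ is the number of rows or the number of columns of $A$, then $\eps \, \bP(\rank A < r) \le \bE(\theta^{\rank A - r}) - 1$. Therefore
$$
\eps \cd(\ol{M}_n; t) \le \theta^{t-u} + \theta^{-u} W_n, \qquad \eps \rd(\ol{M}_n; s, t) \le \theta^{s+u-t} + \theta^{-t} W_n,
$$
and $(\ol{M}_n)$ is rank-stable.

The event that $\bJ = \{j\}$ and $\varnothing \ne \bI \subseteq [n] \setminus \sg_{n,j}$ shows that $W_n \ge \eps \theta^{u-1} (\theta^{|\sg_{n,j}|} - \theta^n)$. Hence $\min_j |\sg_{n,j}| \to \infty$. The entries of $M_n$ in $\Sg_n$ are $(1-\rho)\eps$-balanced, so $\omega(M_n) \to \infty$. Now apply Proposition \ref{prop:stable}.
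\end{proof}

\begin{thm} \label{thm:blocks}
Let $Z_n(\theta) := \sum \theta^{n - |I| - |J|}$, where the sum is over the maximal zero blocks $I \times J$ of $\Sg_n$. If $Z_n(\theta) \to 0$, then $\cok(M_n)$ converges to CL whenever $M_n$ is $\eps$-balanced on $\Sg_n$.
\end{thm}

\begin{proof}
Every zero block lies in a maximal one, and $\bP(\bI \subseteq I, \, \bJ \subseteq J) = \theta^{n + m - |I| - |J|}$. So
\begin{equation} \label{eq:WZ}
W_n(\eps, 0) \le \theta^u Z_n(\theta) \le Z_n(\theta),
\end{equation}
and Proposition \ref{prop:W} applies with $\rho = 0$.
\end{proof}

\begin{rmk} \label{rmk:sharp}
The base $\theta$ is optimal, as the pattern used in \cite[Theorem 6.1]{KLY24} shows. Let $u = 0$ and $k_n t_n < n$. Suppose that $k_n$ of the sets $\sg_{n,j}$ are disjoint and have size $t_n$, and that the others equal $[n]$. Then $Z_n(\theta) = (1 + \theta^{t_n - 1})^{k_n} - 1$, which tends to $0$ if and only if $k_n \theta^{t_n} \to 0$. This condition is also necessary for $\eps$-universality. Indeed, if it fails and each entry vanishes with probability $\theta$, then the probability of a zero column does not tend to $0$.
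\end{rmk}

\subsection{The minimal number of random entries} \label{Sub53}

The construction below follows \cite[Section 5]{KLY24} in using a random regular bipartite multigraph.

\begin{thm} \label{thm:number}
Let $0 \le a_n \le nm$ be integers. There is an $\eps$-universal sequence with $|\Sg_n| = a_n$ for all $n$ if and only if $a_n/n - \log_{1/\theta} n \to \infty$.
\end{thm}

\begin{proof}
($\Rightarrow$) Let $M_n$ be supported on $\Sg_n$, with independent entries which equal $0$ with probability $\theta$ and are otherwise uniform in $\{1, \ldots, p-1\}$. These entries are $\eps$-balanced. A matrix with a zero row has infinite cokernel, while $\mu$ is a probability distribution on finite groups. So if $\Sg_n$ has $r_i$ positions in row $i$, then $\prod_i (1 - \theta^{r_i}) \to 1$. By convexity, $n \theta^{a_n/n} \le \sum_i \theta^{r_i} \to 0$.

($\Leftarrow$) Adding positions to a pattern does not increase $W_n(\eps, 0)$. By Proposition \ref{prop:W}, it suffices to find, for large $n$, patterns with $|\Sg_n| \le a_n$ and $W_n(\eps, 0) \to 0$. Let
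$$
d = \min \left( \lfloor a_n/n \rfloor - u, \, \lceil 2 \log_{1/\theta} n \rceil \right),
$$
so that $n \theta^d \to 0$ and $d = O(\log n)$. Let $\pi_1, \ldots, \pi_d$ be independent uniform permutations of $[n]$. Let $\Sg_n$ consist of the positions $(\pi_l(j), j)$ for $l \in [d]$ and $j \in [n]$, together with the last $u$ columns. Then $|\Sg_n| \le (d+u) n \le a_n$. It is enough to show that the mean of $W_n(\eps, 0)$ over the permutations tends to $0$.

A zero block $I \times J$ has $J \subseteq [n]$. Given $I, J \subseteq [n]$ of sizes $i$ and $j$, the probability that $I \times J$ misses $\Sg_n$ is at most $(1 - i/n)^{jd}$, and by symmetry at most $(1 - j/n)^{id}$. With $\lambda = \eps/\theta$, it follows that
$$
\bE \, W_n(\eps, 0) \le 2 \sum_{i=1}^{n} w_i y_i, \quad \text{where} \quad w_i = \binom{n}{i} \eps^i \theta^{n-i}, \quad y_i = \sum_{j=1}^{i} \binom{n}{j} \lambda^j \left( 1 - \frac{i}{n} \right)^{jd}.
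$$
Put $x = \eps - i/n$, so that $1 - i/n = \theta + x$ and
\begin{equation} \label{eq:y}
y_i \le \exp \left( \lambda n (\theta + x)^d \right) - 1.
\end{equation}
The estimates below hold for all large $n$, uniformly in $i$.

If $x \le n^{-1/3}$, then $(\theta + x)^d \le 2 \theta^d$. Since $\sum_i w_i \le 1$, these $i$ contribute at most $\exp(2 \lambda n \theta^d) - 1 = o(1)$ to $\sum_i w_i y_i$.

If $x > n^{-1/3}$, we claim that $y_i \le e^{x^2 n}$. Fix $0 < \delta < \eps/2$ so small that $\sum_{j \le \delta n} \binom{n}{j} \lambda^j \le e^{\eps^2 n/4}$ for all $n$.
\begin{enumerate}
\item If $i \le \delta n$, then $x > \eps/2$, and the claim follows from the choice of $\delta$.
\item If $\theta + x \le \theta^{3/4}$, then $\lambda (\theta + x)^d \le \lambda n^{-3/4} \le x^2$, and we use \eqref{eq:y}.
\item Otherwise $x > \theta^{3/4} - \theta$ and $\lambda (\theta + x)^d \le \lambda (1-\delta)^d \le x^2$, and we use \eqref{eq:y} again.
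\end{enumerate}
By Hoeffding's inequality, $w_i \le e^{-2 x^2 n}$. So the indices with $x > n^{-1/3}$ contribute at most $n e^{-n^{1/3}} = o(1)$.
\end{proof}

%-----------------------------------------
\section{The universality theorem for stairs with any number of steps} \label{Sec6}

Let $\Sg_n \subseteq [n] \times [m]$ be a $k$-step stair pattern, where $k = k_n \ge 0$ is arbitrary. We drop $n$ from the notation for the corners and put $g_l = n - \alpha^{(l)} - \beta^{(l)}$. The maximal zero blocks are the sets $[\alpha^{(l)}] \times [\beta^{(l)}]$, so
$$
Z_n := Z_n(1/p) = \sum_{l=1}^{k} p^{-g_l}.
$$

\begin{thm} \label{thm:stairs}
For a sequence of stair patterns, the following are equivalent.
\begin{enumerate}
\item $Z_n \to 0$.
\item $(\Sg_n)$ is universal.
\item $\cok(X_n)$ converges to CL.
\end{enumerate}
\end{thm}

For $u = 0$, the equivalence of (1) and (3) is due to Jang, Kaplan, Lee and Yu \cite[Theorem 2.3]{JKLY26}. The new implication is (1) $\Rightarrow$ (2).

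We encode the pattern by the word
$$
\mathsf{R}^{n - \alpha^{(1)}} \, \mathsf{C}^{\beta^{(1)}} \, \mathsf{R}^{\alpha^{(1)} - \alpha^{(2)}} \, \mathsf{C}^{\beta^{(2)} - \beta^{(1)}} \cdots \mathsf{C}^{\beta^{(k)} - \beta^{(k-1)}} \, \mathsf{R}^{\alpha^{(k)}} \, \mathsf{C}^{m - \beta^{(k)}},
$$
which is $\mathsf{R}^n \mathsf{C}^m$ if $k = 0$. From left to right, the letters $\mathsf{R}$ stand for the rows $n, n-1, \ldots, 1$, and the letters $\mathsf{C}$ for the columns $1, 2, \ldots, m$. Then $(i,j) \in \Sg_n$ if and only if row $i$ precedes column $j$.

For $0 \le z \le n+m$, let $g(z)$ be the number of $\mathsf{R}$'s minus the number of $\mathsf{C}$'s among the first $z$ letters. This is a path from height $0$ to height $-u$. Its \emph{valleys} are the occurrences of $\mathsf{CR}$, and their heights are $g_1, \ldots, g_k$. Its \emph{peaks} are the occurrences of $\mathsf{RC}$.

\begin{prop} \label{prop:stairsW}
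If $Z_n \to 0$, then $W_n(1 - 1/p, \rho) \to 0$ for every $0 \le \rho < 1$.
\end{prop}

\begin{proof}
Let $\gamma_n = \min(n, g_1, \ldots, g_k)$, which tends to infinity. We take $n$ so large that $\gamma_n > 0$. Then the word begins with $\mathsf{R}$ and ends with $\mathsf{C}$, and every peak has height at least $\gamma_n$.

Call a letter \emph{marked} if it belongs to $\bI$ or $\bJ$. The letters are marked independently with probability $1 - 1/p$, and $N = N(\bI, \bJ)$ counts the pairs formed by a marked $\mathsf{R}$ and a later marked $\mathsf{C}$. By \eqref{eq:WZ}, the markings with $N = 0$ contribute at most $Z_n$ to $W_n(1-1/p, \rho)$. It remains to show that, for $0 < \rho < 1$,
$$
W' := p^n \, \bE(\rho^N \mathbf{1}_{N \ge 1}) \to 0.
$$

\smallskip
\noindent \textbf{Step 1: cutting the word.} Suppose that $N \ge 1$. For a given $z$, let $K$ be the set of positions $\le z$ carrying a marked $\mathsf{R}$, and let $K'$ be the set of positions $> z$ carrying a marked $\mathsf{C}$. As $z$ grows, $|K| - |K'|$ goes from a negative to a positive value in steps of $0$ or $1$. So for some $z$ we have $|K| = |K'| =: r$, and $r \ge 1$ because $N \ge 1$. (This cut gives the Durfee square of the marked subpattern.) We bound $W'$ by summing over all possible triples $(z, K, K')$ with $|K| = |K'| \ge 1$.

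Fix such a triple, and let $y = \min K - 1$ and $y' = \max K'$, so that $y < z < y'$. Let $\ell$ be the number of $\mathsf{C}$'s in $(y, z]$ and $\ell'$ the number of $\mathsf{R}$'s in $(z, y']$. The pairs in $K \times K'$ contribute $r^2$ to $N$. Each marked letter among the $\ell + \ell'$ letters just counted contributes a further pair, with $\min K$ or with $\max K'$.

The triple prescribes the marks of the $\mathsf{R}$'s in positions $\le z$ and of the $\mathsf{C}$'s in positions $> z$. There are $m + g(z)$ such letters, so the prescription has probability $p^{-m-g(z)} (p-1)^{2r}$. The marks of the other letters are independent of it. Hence the triple contributes at most
\begin{equation} \label{eq:triple}
p^{-g(z)} \, \tau^{\ell + \ell'} \, p^{2r} \rho^{r^2}, \quad \text{where} \quad \tau = \frac{1}{p} + \left( 1 - \frac{1}{p} \right) \rho \in \left( \frac{1}{p}, 1 \right).
\end{equation}

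\smallskip
\noindent \textbf{Step 2: moving to the lowest point.} Let $L = y' - y$, let $v$ be the first point of $[y, y']$ at which $g$ attains its minimum on this interval, and let $\Delta = g(z) - g(v) \ge 0$. Then
$$
z - y = 2\ell + g(z) - g(y) \le 2\ell + \Delta, \qquad y' - z = 2\ell' + g(z) - g(y') \le 2\ell' + \Delta.
$$
So $\ell + \ell' + \Delta \ge L/2$. Since $1/p < \tau$, the quantity \eqref{eq:triple} is at most $p^{-g(v)} \tau^{L/2} p^{2r} \rho^{r^2}$. Moreover, the letter in position $y+1$ is $\mathsf{R}$ and the letter in position $y'$ is $\mathsf{C}$. So $[y, y']$ contains a peak, and $L \ge \gamma_n - g(v)$.

Given $v$, $L$ and $r$, there are at most $L+1$ choices of $y$, then $L-1$ choices of $z$, and at most $L^{2r}$ choices of $(K, K')$. Therefore
\begin{equation} \label{eq:F}
W' \le \sum_{v=0}^{n+m} p^{-g(v)} F(\gamma_n - g(v)), \quad \text{where} \quad F(x) = \sum_{L \ge \max(x,1)} L^2 \tau^{L/2} \sum_{r \ge 1} (pL)^{2r} \rho^{r^2}.
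\end{equation}
Completing the square gives $(pL)^{2r} \rho^{r^2/2} \le \exp(2 \log^2(pL) / \log(1/\rho))$. So the inner sum grows more slowly than any exponential in $L$. It follows that $F(x) \le F(1) < \infty$ and that $F(x) \to 0$ as $x \to \infty$. The function $F$ does not depend on $n$.

\smallskip
\noindent \textbf{Step 3: summing along the path.} Split the path into its monotone runs. Apart from the first and the last, each run has a valley as its lowest point. The two runs at the valley of height $g_l$ contribute at most $4 F(1) p^{-g_l}$ to the sum in \eqref{eq:F}. The first and last runs each visit every height $x \ge -u$ at most once, and no lower height. Thus
$$
W' \le 4 F(1) Z_n + 2 \sum_{x \ge -u} p^{-x} F(\gamma_n - x).
$$
The first term tends to $0$ by assumption, and the second by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stairs}]
Assume (1). By Propositions \ref{prop:stairsW} and \ref{prop:W}, applied to $X_n$ with $\eps = 1-1/p$ and $\rho = 1-q$, $\cok(X_n^{(q)})$ converges to CL for every $0 < q \le 1$. Theorem \ref{thm:char} gives (2). Clearly (2) implies (3).

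Assume (3). We argue as in \cite{JKLY26}. The supports of the rows $1, 2, \ldots, n$ form an increasing chain. If row $i$ is the letter in position $z$, then its support has size $g(z) + u + i - 1$. Exposing the rows in order, we find that
$$
\bP(\rank \ol{X}_n = n) = \prod_{z} \left( 1 - p^{-g(z)-u} \right)
$$
whenever the left side is positive. Here $z$ runs over the positions of the $\mathsf{R}$'s, and all factors lie in $(0,1)$. Keep only the factors of the initial run, whose length is $a = |\sg_{n,1}|$, and those of the letters which follow the valleys. For large $n$ we get
$$
\bP(\rank \ol{X}_n = n) \le \frac{c_{a+u}}{c_u} \prod_{l=1}^{k} \left( 1 - p^{-g_l - 1 - u} \right) \le \frac{c_{a+u}}{c_u} \exp(-p^{-1-u} Z_n).
$$
The left side tends to $c_\infty / c_u$. Since $\ol{X}_n$ majorizes every $\ol{X}_n^{S,T}$, Lemmas \ref{lem:major} and \ref{lem:surj} show that $p^{-a} \to 0$. Hence $c_{a+u} \to c_\infty$, and $Z_n \to 0$.
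\end{proof}

%-----------------------------------------
\section{Universality without convergence of moments} \label{Sec7}

M\'esz\'aros \cite[Problem 24]{Mes24} asked whether, for Haar-random matrices with prescribed zeros, convergence to CL is equivalent to convergence of the moments. The answer is negative even for universal patterns. In this section $u = 0$.

\begin{thm} \label{thm:example}
There is a universal sequence $(\Sg_n)$ such that $\bE(\# \Sur(\cok(X_n), \Z/p\Z)) \to \infty$.
\end{thm}

\begin{proof}
For a square matrix $A$ over $\fp$ whose entries are all independent and $\eps$-balanced, Proposition \ref{prop:rank} gives
\begin{equation} \label{eq:two}
\bE(\theta^{-\corank A}) \le 2, \qquad \theta = 1-\eps.
\end{equation}
Let $\nu$ be the law of $\dim_{\fp} G/pG$ when $G$ has law $\mu$, and let $\kappa$ be its mean. By \eqref{eq:two} for uniform matrices and Fatou's lemma, $\sum_r p^r \nu(r) \le 2$. Since $\nu$ is not a point mass, Jensen's inequality gives $\kappa < \log_p 2$. Fix $\gamma$ with $\kappa < \gamma < \log_p 2$.

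Let $k = \lfloor \sqrt{n} \rfloor$ and $b = \lfloor \gamma k \rfloor$. Partition $[n-b]$ into sets $P_1, \ldots, P_k$ whose sizes differ by at most one. Let $\Sg_n$ consist of the diagonal blocks $P_l \times P_l$, the last $b$ rows and the last $b$ columns.

We first bound the moment. Use the case of equality in Proposition \ref{prop:rank}, and keep only the event that $\bI$ and $\bJ$ both lie in $[n-b]$. This gives
$$
1 + \bE(\# \Sur(\cok(X_n), \Z/p\Z)) = \bE(p^{\corank \ol{X}_n}) \ge p^{n - 2b} \prod_{l=1}^{k} \left( 2 p^{-|P_l|} - p^{-2|P_l|} \right) = p^{-b} \prod_{l=1}^{k} \left( 2 - p^{-|P_l|} \right),
$$
which tends to infinity because $p^\gamma < 2$.

Now let $M_n$ be an $\eps$-balanced matrix supported on $\Sg_n$. Since $\omega(M_n) \ge \eps b \to \infty$, by Proposition \ref{prop:stable} it suffices to prove that $(\ol{M}_n)$ is rank-stable. Let $D$ be the upper left $(n-b) \times (n-b)$ submatrix of $\ol{M}_n$. Its corank is the sum of the independent coranks of its $k$ blocks. Their laws tend to $\nu$ uniformly, because Theorem \ref{thm:Wood} holds for every sequence of $\eps$-balanced matrices. By \eqref{eq:two}, their means tend to $\kappa$ uniformly and their variances are bounded. By Chebyshev's inequality,
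\begin{equation} \label{eq:border}
b - \corank D \to \infty \quad \text{in probability}.
\end{equation}

Suppose that a vector with independent $\eps$-balanced entries is added to a subspace of codimension $r$, and let $r'$ be the new codimension. Lemma \ref{lem:Odl} gives $\bE(\theta^{-r'} - 1) \le \theta (\theta^{-r} - 1)$. By iteration, the probability that $l$ independent such vectors fail to span the quotient is at most $\theta^{l-r}/\eps$.

Fix $s \ge t$, and consider $\ol{M}_n \langle S, T \rangle$ with $|S| = s$ and $|T| = t$. Look first at its rows of index at most $n-b$. On these rows, the remaining columns of $D$ span a subspace of codimension at most $\corank D + t$, and at least $b-t$ of the last $b$ columns remain. By \eqref{eq:border} and the previous paragraph, these rows are independent with probability $1 - o(1)$, uniformly in $S$ and $T$. We add the other rows one at a time. They have length $n-t$, all their entries are $\eps$-balanced, and there are $n-s$ rows in total. By Lemma \ref{lem:Odl}, a dependence arises with probability at most $\sum_{d > s-t} \theta^d$. Hence
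$$
\limsup_{n \to \infty} \rd(\ol{M}_n; s, t) \le \theta^{s-t}/\eps.
$$
The pattern is symmetric, so this bound also holds for the transpose. Taking $(t, 0)$ in place of $(s, t)$ gives $\limsup_n \cd(\ol{M}_n; t) \le \theta^t/\eps$. Thus $(\ol{M}_n)$ is rank-stable.
\end{proof}

%-----------------------------------------
\end{document}
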